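\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\bch}{\mathrm{BCH}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\orb}{orb}

\title{Generalized Covering Radii of Binary Primitive BCH Codes over Small Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(C_{e,m}\) be the binary primitive \(e\)-error-correcting BCH code of
length \(2^m-1\). We prove that \(R_2(C_{e,m})=3e-1\) whenever
\(2^m\geq e^4(e-1)^2(e!)^4\), which asymptotically halves the extension
degree previously required. We also prove that
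\(R_2(C_{e,m})=3e+O(1+e\log e/m)\) whenever \(2^m\geq(2e)^3\). The second
radius is therefore asymptotic to \(3e\) as soon as \(m/\log e\to\infty\),
whereas earlier results needed \(m\) of order \(e\log e\). Finally,
\(R_t(C_{e,m})\leq et+O(e)\) holds for all orders \(t\) at once when
\(m\geq3\log_2^2(2e)\).
\end{abstract}

\maketitle

\section{Introduction}

The generalized covering radii of Elimelech, Firer, and Schwartz~\cite{EFS}
count the parity-check columns needed to produce several syndromes from one
common set of columns.

\begin{definition}
Let \(C\) be a binary linear code with a full-rank parity-check matrix. For
\(t\geq1\), the radius \(R_t(C)\) is the least \(r\) such that every
syndrome subspace of dimension at most \(t\) lies in the binary span of at
most \(r\) columns.
\end{definition}

Throughout, \(e\geq2\), \(q=2^m\), and \(F=\F_q\). The code
\(C_{e,m}=\bch(e,m)\) has the parity-check columns
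\[
        h(x)=(x,x^3,\ldots,x^{2e-1}),\qquad x\in F^*.
\]
We always have \(q>(2e-2)^2\). This implies the standard full-rank condition
\(2^{\lceil m/2\rceil}\geq2e-1\), under which the syndrome space is \(F^e\).
Under the same condition, Yohananov and Schwartz~\cite[Theorem~3]{YS} proved
\begin{equation}\label{eq:lower}
        R_2(C_{e,m})\geq3e-1,
\end{equation}
and they determined the second radius for \(e=2\). Essayag and
Zabokritskiy~\cite{EZ} showed that \eqref{eq:lower} is an equality for
\(e=3\) and every \(m\geq5\).

For general \(e\), matching upper bounds have required very large fields. Put
\[
        D_e=1\cdot3\cdots(2e-1),\qquad\text{so that}\quad e!\leq D_e\leq e^e.
\]
Xiong, Yip, and Zullo~\cite{XYZ} proved \(R_t(C_{e,m})\leq(t+1)e-1\) for
\(q>2D_e^{4t}\). In particular, \eqref{eq:lower} is an equality for
\(q>2D_e^8\). Belinsky and Zabokritskiy~\cite{BZ} had introduced the same
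common-core system, extending a construction of Xiong and Yip~\cite{XY} for
\(e=2\). They lowered the sufficient extension degree at large order to
\(4t\log_2(e!)+O_e(\log t)\), with no change at \(t=2\).

All of these general results need \(m\) at least of order \(te\log e\). For
smaller \(m\), the only upper bound we know of covers each syndrome
separately and gives \(tR_1(C_{e,m})\). At \(t=2\), that quantity is at
least \(4e-2\).

We enlarge the range in which the exact value is known, and we show that the
leading term \(3e\) persists in far smaller fields.

\begin{theorem}\label{thm:main}
Let \(e\geq2\) and \(q=2^m\).
\begin{enumerate}
\item If \(q\geq e^4(e-1)^2(e!)^4\), then
\[
        R_2(C_{e,m})=3e-1.
\]
More generally, \(R_t(C_{e,m})\leq(t+1)e-1\) whenever
\(q\geq\frac14t^2e^4(e-1)^2(e!)^{2t}\).

\item Suppose that \(q>(2e-2)^2\), and put
\begin{equation}\label{eq:k}
        k=\left\lceil\frac{\log_2(4D_e)}{m-2\log_2(2e-2)}\right\rceil.
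\end{equation}
Then \(R_t(C_{e,m})\leq(t+1)(e+k)\) for every \(t\geq1\). In particular,
\[
        3e-1\leq R_2(C_{e,m})\leq3e+3k.
\]

\item If \(q\geq(2e)^3\), then for every \(t\geq1\),
\[
        R_t(C_{e,m})\leq(t+2)e+O\!\left(\log e+\frac{e\log^2e}{m}\right),
\]
with an absolute implied constant.
\end{enumerate}
\end{theorem}

Table~\ref{tab:thresholds} compares part~(1) with the earlier thresholds.
The field-size hypotheses in parts~(2) and~(3) are polynomial in \(e\) and
do not involve \(t\).

\begin{table}[ht]
\centering
\begin{tabular}{@{}lrrrrr@{}}
\toprule
\(e\)&4&5&6&7&8\\
\midrule
\(R_2(C_{e,m})\)&11&14&17&20&23\\
sufficient \(m\) in \cite{BZ,XYZ}&55&81&108&138&169\\
sufficient \(m\) in Theorem~\ref{thm:main}&30&41&53&66&79\\
\bottomrule
\end{tabular}
\caption{Extension degrees from which the second radius is known exactly.}
\label{tab:thresholds}
\end{table}

\begin{corollary}\label{cor:asymptotic}
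\leavevmode
\begin{enumerate}
\item Fix \(c>2\). As \(e\to\infty\) with \(q\geq e^c\),
\[
        3e-1\leq R_2(C_{e,m})\leq\left(3+\frac3{c-2}+o(1)\right)e.
\]
Hence \(R_2(C_{e,m})/e\to3\) whenever \(e\to\infty\) and
\(m/\log e\to\infty\).

\item If \(m\geq3\log_2^2(2e)\), then for every \(t\geq1\),
\[
        \frac{etm}{m+t}\leq R_t(C_{e,m})\leq et+O(e).
\]
\end{enumerate}
\end{corollary}

Proposition~\ref{prop:necessary} shows that equality in \eqref{eq:lower}
forces \(q\geq((3e-1)/11)^3\). For large \(e\), the theorem of~\cite{EZ}
therefore cannot extend to the whole full-rank range. We do not prove that a
field of polynomial size suffices for exact equality.

All three upper bounds use a set of columns shared by the targets. For
part~(1), we move this set along a line through the smooth point at infinity
found in~\cite{XYZ}. As in \cite{Cohen,EZ}, we then count points on the
splitting curve of the completing polynomials. The new step is a genus bound
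obtained from their discriminants, which needs no knowledge of the Galois
group. For parts~(2) and~(3), we choose the shared set at random. It is
enough that this set serves more than half of the target space, since any
such part contains a basis. This is why the order disappears from the
hypotheses. The use of character sums for BCH covering radii goes back to
Helleseth and Tiet\"av\"ainen~\cite{Helleseth,Tietavainen}.

Section~\ref{sec:prelim} gives the reduction to a common core.
Section~\ref{sec:algebraic} treats the exact range, and
Section~\ref{sec:counting} treats small fields. Section~\ref{sec:proof}
completes the proof. The ramification calculation is in
Appendix~\ref{sec:ramification}.

\section{Preliminaries and the common-core reduction}
\label{sec:prelim}

We call \(x\) the \emph{locator} of \(h(x)\), and we allow the locator zero,
with \(h(0)=0\). Lists of locators may contain zeros and repetitions.
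Removing them does not change the span of the listed columns.

We use the BCH bound in the following form, valid in every field of
characteristic two: at most \(2e\) columns with distinct nonzero locators
are linearly independent over \(\F_2\).

Let \(S_1,\ldots,S_t\) be a basis of a syndrome space \(W\). Suppose that
\(T\) is a sum of \(n_0\) columns, which we call the \emph{core}, and that
each \(S_r+T\) is a sum of \(n_1\) columns. Then \(W\) lies in the span of
at most
\begin{equation}\label{eq:core}
        n_0+tn_1
\end{equation}
columns.

For the counting arguments, put \(G=F^e\). Densities of subsets, means, and
\(L^2\)-norms refer to the uniform probability measure on \(G\). The
characters of \(G\) take the values \(\pm1\). For a character \(\chi\), put
\[
        w(\chi)=\frac1q\sum_{x\in F}\chi(h(x)),
        \qquad
        \lambda=\frac{2e-2}{\sqrt q}<1.
\]
If \(\chi\neq1\), then \(\chi(h(x))=(-1)^{\tr g(x)}\) for a polynomial
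\(g\) of odd degree at most \(2e-1\). Weil's
bound~\cite[Theorem~5.38]{LN} gives
\begin{equation}\label{eq:weil}
        |w(\chi)|\leq\lambda\qquad(\chi\neq1).
\end{equation}
The normalized number of representations of \(u\in G\) by \(n\) locators is
\[
 f_n(u)=q^{e-n}\,\#\Bigl\{x\in F^n:\sum_{i=1}^nh(x_i)=u\Bigr\}
       =\sum_\chi w(\chi)^n\chi(u).
\]
This function is nonnegative and has mean one.

\begin{lemma}[Distribution of column sums]\label{lem:moments}
One has \(\sum_\chi w(\chi)^{2e}\leq D_e\). Consequently,
\[
        \|f_{e+j}-1\|_2^2<\lambda^{2j}D_e\qquad(j\geq0),
\]
and the set \(\mathcal A\) of sums of \(e\) columns has density at least
\(1/D_e\).
\end{lemma}

\begin{proof}
Suppose that \(\sum_{i=1}^{2e}h(x_i)=0\). By the BCH bound, every nonzero
locator occurs an even number of times, and hence so does zero. The \(2e\)
positions can therefore be matched in pairs with equal entries. There are
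\(D_e\) perfect matchings, so there are at most \(D_eq^e\) such lists. Thus
\(\sum_\chi w(\chi)^{2e}=f_{2e}(0)\leq D_e\).

Parseval's identity and \eqref{eq:weil} give
\[
 \|f_{e+j}-1\|_2^2=\sum_{\chi\neq1}w(\chi)^{2e+2j}
 \leq\lambda^{2j}(D_e-1).
\]
Finally, \(f_e\) has mean one, is supported on \(\mathcal A\), and satisfies
\(\|f_e\|_2^2\leq D_e\). The density bound follows from the Cauchy--Schwarz
inequality.
\end{proof}

\section{An algebraic proof of the exact value}
\label{sec:algebraic}

We seek a core of \(e-1\) locators such that each target is completed by
\(e\) further locators. Put
\[
        d=\frac{e(e-1)}2.
\]

\subsection{The completing polynomial}

We first recall the linear system used in Peterson's decoder~\cite{Peterson}.
Let \(p=(p_1,p_3,\ldots,p_{2e-1})\) have entries in a field of characteristic
two. Define \(p_0=1\), \(p_{2i}=p_i^2\) for \(i\geq1\), and \(p_i=0\) for
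\(i<0\). Newton's identities of odd index for \(e\) locators with elementary
symmetric functions \(\sigma_1,\ldots,\sigma_e\) read
\begin{equation}\label{eq:newton}
        \sum_{i=1}^ep_{2j-1-i}\,\sigma_i=p_{2j-1},\qquad1\leq j\leq e.
\end{equation}
Let \(\Delta(p)\) be the determinant of this system. Let \(N_i(p)\) be the
numerator of \(\sigma_i\) in Cramer's rule, and put
\[
        P_p(y)=\Delta(p)y^e+N_1(p)y^{e-1}+\cdots+N_e(p).
\]
Give \(p_i\) weight \(i\). Then \(\Delta\) is homogeneous of weight
\(\sum_j(2j-1)-\sum_ii=d\), and \(N_i\) is homogeneous of weight \(d+i\).

\begin{lemma}[From a syndrome to its locators]\label{lem:peterson}
\leavevmode
\begin{enumerate}
\item If \(\Delta(p)\neq0\), the roots \(y_1,\ldots,y_e\) of \(P_p\),
counted with multiplicity, satisfy \(\sum_lh(y_l)=p\).
\item If \(p=\sum_{l=1}^eh(c_l)\) with \(c_1,\ldots,c_e\) distinct, then
\(\Delta(p)\neq0\) and \(P_p(y)=\Delta(p)\prod_l(y+c_l)\).
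\end{enumerate}
\end{lemma}

\begin{proof}
Let \(\sigma\) be any solution of \eqref{eq:newton}. The power sums of the
roots of \(y^e+\sigma_1y^{e-1}+\cdots+\sigma_e\) satisfy the same equations
and the same rule for even indices. By induction on the index, they equal
\(p_1,p_2,\ldots,p_{2e-1}\). This proves~(1).

In~(2), every solution of \eqref{eq:newton} thus gives a list of \(e\)
locators with column sum \(p\). By the BCH bound, the nonzero locators of
odd multiplicity in this list are exactly the nonzero \(c_l\). There are at
least \(e-1\) of these, so a remaining entry, if there is one, must be zero.
The list is therefore \(c_1,\ldots,c_e\). Hence \eqref{eq:newton} has a
unique solution, and~(2) follows.
\end{proof}

\subsection{The simultaneous splitting cover}

Assume \(q\geq e\), and fix distinct \(c_1,\ldots,c_e\in F\) with \(c_e=0\).
Let \(s\) be an indeterminate. Our core is \(c_1s,\ldots,c_{e-1}s\). For
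targets \(S_1,\ldots,S_t\in F^e\), put
\[
 p^{(r)}(s)=S_r+\sum_{l=1}^{e-1}h(c_ls),\qquad
 P_r=P_{p^{(r)}(s)}\in F[s][y],\qquad
 \Delta_r=\Delta(p^{(r)}(s))\in F[s].
\]

\begin{lemma}[Splitting at infinity]\label{lem:infinity}
The polynomial \(\Delta_r\) has degree \(d\). The polynomial \(P_r\) has
\(e\) distinct roots in \(F((1/s))\). Its discriminant with respect to
\(y\) is a nonzero polynomial in \(s\) of degree \(2ed\).
\end{lemma}

\begin{proof}
Put \(z=1/s\) and \(\gamma=\sum_{l=1}^eh(c_l)\). The entry of \(p^{(r)}(s)\)
of weight \(i\) is \(s^i(\gamma_i+S_{r,i}z^i)\). By homogeneity and
Lemma~\ref{lem:peterson}(2), the polynomial \(s^{-d-e}P_r(sv)\) lies in
\(F[z][v]\) and is congruent modulo \(z\) to
\[
        \Delta(\gamma)\prod_{l=1}^e(v+c_l),\qquad\Delta(\gamma)\neq0.
\]
Thus \(\deg\Delta_r=d\). Hensel's lemma gives roots \(y_{r,l}\in F((z))\)
with \(y_{r,l}=c_ls+O(1)\). Each difference of two roots has a simple pole
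at infinity. Therefore
\[
        \disc P_r=\Delta_r^{2e-2}\prod_{l<l'}(y_{r,l}+y_{r,l'})^2
\]
has degree \((2e-2)d+2d=2ed\).
\end{proof}

Let \(L\subseteq F((1/s))\) be the field generated over \(F(s)\) by all the
roots \(y_{r,l}\). It is Galois over \(F(s)\), of some degree
\(N\leq(e!)^t\). The inclusion in \(F((1/s))\) shows that \(F\) is the full
constant field of \(L\) and that the infinite place splits completely.

\begin{proposition}[Genus of the splitting cover]\label{prop:genus}
The genus \(g\) of \(L\) satisfies
\[
        2g-2\leq N(ted-2).
\]
\end{proposition}

The proof is in Appendix~\ref{sec:ramification}. It applies even when some
\(P_r\) is reducible or the individual splitting fields are not linearly
disjoint.

\subsection{Rational points and the Hasse--Weil threshold}

\begin{theorem}[The exact range]\label{thm:exact}
If \(\sqrt q\geq ted\,(e!)^t\), then \(R_t(C_{e,m})\leq(t+1)e-1\).
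\end{theorem}

\begin{proof}
The hypothesis implies \(q\geq e\), so \(L\) is defined for any targets
\(S_1,\ldots,S_t\). Call a place of \(L\) \emph{bad} if it lies above
infinity or above a zero of \(\Delta_1\cdots\Delta_t\). There are at most
\(N(1+td)\) bad places.

If \(N=1\), then \(L\) has \(q+1>1+td\) rational places. If \(N\geq2\), the
Hasse--Weil bound~\cite[Theorem~5.2.3]{Stichtenoth},
Proposition~\ref{prop:genus}, and \(\sqrt q\geq Nted\) show that the number
of rational places is at least
\[
 1+\sqrt q\,(\sqrt q-2g)\geq1+\sqrt q\,(2N-2)\geq1+2Nted>N(1+td).
\]
In both cases, some rational place is not bad.

At this place \(s\) is finite and every \(\Delta_r\) is a unit. All the
roots \(y_{r,l}\) are therefore regular there, and their values lie in
\(F\). Lemma~\ref{lem:peterson}(1) gives the identities
\[
        S_r=\sum_{l=1}^{e-1}h(c_ls)+\sum_{l=1}^eh(y_{r,l}),
        \qquad1\leq r\leq t.
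\]
Evaluating them at the place gives a core of \(e-1\) locators in \(F\) and
\(e\) completing locators for each target. Now apply \eqref{eq:core}.
\end{proof}

\section{A counting proof for small fields}
\label{sec:counting}

The proof above needs one core that succeeds for a prescribed basis. Here we
choose the core first and the basis afterwards. Let \(k\) be as in
\eqref{eq:k}. Then \(\lambda^{2k}\leq1/(4D_e)\), so
Lemma~\ref{lem:moments} gives
\begin{equation}\label{eq:flat}
        \|f_{e+k}-1\|_2<\frac12.
\end{equation}

\subsection{One core for a whole syndrome space}

\begin{lemma}[A core that serves a basis]\label{lem:half}
Let \(\mathcal B\subseteq G\) have density at least \(3/4\), and let \(W\)
be any binary subspace of \(G\). There is a sum \(T\) of \(e+k\) columns
such that the set
\[
        \{S\in W:S+T\in\mathcal B\}
\]
spans \(W\).
\end{lemma}

\begin{proof}
Choose \(e+k\) locators independently and uniformly, and let \(T\) be their
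column sum. Let \(\beta\leq1/4\) be the density of the complement of
\(\mathcal B\). For each fixed \(S\), the Cauchy--Schwarz inequality and
\eqref{eq:flat} give
\[
 \Pr(S+T\notin\mathcal B)
 \leq\beta+\|f_{e+k}-1\|_2\sqrt\beta<\frac12.
\]
Average over \(S\in W\). For some \(T\), more than half of the elements of
\(W\) satisfy \(S+T\in\mathcal B\). No proper subspace of \(W\) contains
that many elements.
\end{proof}

\begin{theorem}[Polynomial field size]\label{thm:polynomial}
If \(q>(2e-2)^2\), then \(R_t(C_{e,m})\leq(t+1)(e+k)\) for every \(t\geq1\).
\end{theorem}

\begin{proof}
Let \(\mathcal B\) be the set of sums of \(e+k\) columns. The function
\(f_{e+k}\) vanishes outside \(\mathcal B\), so \eqref{eq:flat} shows that
the complement has density less than \(1/4\). Given \(W\) of dimension at
most \(t\), take \(T\) from Lemma~\ref{lem:half} and a basis of \(W\) from
the spanning set found there. Apply \eqref{eq:core} with \(n_0=n_1=e+k\).
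\end{proof}

\subsection{Reusing the completing columns}

Theorem~\ref{thm:polynomial} spends \(k\) extra columns on every target. We
now show that extra columns are needed for only \(O(\log e)\) targets. The
columns chosen for these targets span a subspace \(U\) for which
\(\mathcal A+U\) is dense, and each later target then costs \(e\) columns.

Assume in this subsection that \(\lambda\leq1/2\). Let \(K\) be the least
positive integer, and \(\ell\) the least integer that is at least five, such
that
\begin{equation}\label{eq:K-ell}
        \left(\frac34\right)^{eK}\leq\frac1{16D_e},
        \qquad
        \lambda^\ell\sqrt{D_e}\leq\frac1{32KD_e}.
\end{equation}
Put \(n=e+\ell\) and \(\varepsilon=\lambda^\ell\sqrt{D_e}\). Note that
\(k\leq\ell\).

For \(\chi\neq1\), define \(f_{n,\chi}\) in the same way as \(f_n\), but
count only lists with \(\chi(h(x_i))=1\) for every \(i\).

\begin{lemma}[Representations inside a hyperplane]\label{lem:hyperplane}
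For every \(\chi\neq1\), there is a real function \(r_\chi\) on \(G\) with
\[
        f_{n,\chi}\leq2(3/4)^n+|r_\chi|,
        \qquad
        \|r_\chi\|_2\leq\varepsilon.
\]
\end{lemma}

\begin{proof}
The indicator of the kernel of \(\chi\) is \((1+\chi)/2\). Hence
\[
 f_{n,\chi}(u)=\sum_\xi
 \left(\frac{w(\xi)+w(\xi\chi)}2\right)^n\xi(u).
\]
Each of the terms \(\xi=1\) and \(\xi=\chi\) has absolute value at most
\(((1+\lambda)/2)^n\leq(3/4)^n\). Let \(r_\chi\) be the sum of the other
terms. In those terms both \(w(\xi)\) and \(w(\xi\chi)\) satisfy
\eqref{eq:weil}. Parseval's identity, convexity, and
Lemma~\ref{lem:moments} give
\[
 \|r_\chi\|_2^2\leq\lambda^{2\ell}\sum_\xi
 \frac{w(\xi)^{2e}+w(\xi\chi)^{2e}}2\leq\lambda^{2\ell}D_e.\qedhere
\]
\end{proof}

The next proof uses a second-moment argument of the kind familiar from
random linear covering codes; see~\cite{CHLL}. Here the random subspace is
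constrained to represent prescribed targets.

\begin{proposition}[A useful initial set of columns]\label{prop:initial}
For any \(S_1,\ldots,S_K\in G\), there is a set of at most \((K+1)n\)
columns whose span \(U\) contains \(S_1,\ldots,S_K\) and for which
\(\mathcal A+U\) has density at least \(3/4\).
\end{proposition}

\begin{proof}
Call \(T\in G\) \emph{admissible} if \(f_n\) is at least \(1/2\) at \(T\)
and at each \(T+S_i\). By Lemma~\ref{lem:moments} and Chebyshev's
inequality, the inadmissible elements have density at most
\(4(K+1)\varepsilon^2<1/2\).

Choose an admissible \(T\) uniformly, and fix any list of \(n\) locators
with column sum \(T\). Independently for each \(i\), choose uniformly a list
of \(n\) locators with column sum \(T+S_i\). Let \(U\) be the span of the
columns in these \(K+1\) lists. It contains every \(S_i\).

Fix \(\chi\neq1\), and put \(a=4(3/4)^n\). Since \(\ell\geq5\), we have
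\(a\leq(3/4)^e\). Given \(T\), the probability that \(\chi\) is trivial on
all columns of the \(i\)-th list is
\[
 \frac{f_{n,\chi}(T+S_i)}{f_n(T+S_i)}
 \leq\min\bigl\{1,\ a+2|r_\chi(T+S_i)|\bigr\}.
\]
For \(0\leq a\leq1\) and \(b_i\geq0\), one has
\(\prod_{i=1}^K\min\{1,a+b_i\}\leq a^K+\sum_ib_i\). Multiply the conditional
probabilities and average over \(T\). The mean of \(|r_\chi|\) over \(G\) is
at most \(\varepsilon\), and restricting to admissible \(T\) costs a factor
of at most two. By \eqref{eq:K-ell},
\begin{equation}\label{eq:annihilator}
 \Pr(\chi|_U=1)\leq2\bigl(a^K+2K\varepsilon\bigr)\leq\frac1{4D_e}.
\end{equation}

Let \(\alpha\geq1/D_e\) be the density of \(\mathcal A\). Write its
indicator function as \(\sum_\chi b_\chi\chi\), so that \(b_1=\alpha\) and
\(\sum_\chi b_\chi^2=\alpha\). Averaging this indicator over cosets of \(U\)
gives the function
\[
        \varphi=\sum_{\chi|_U=1}b_\chi\chi,
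\]
which vanishes outside \(\mathcal A+U\). If \(\beta\) is the density of the
complement of \(\mathcal A+U\), then
\[
 \beta\alpha^2\leq\|\varphi-\alpha\|_2^2
 =\sum_{\chi\neq1,\ \chi|_U=1}b_\chi^2.
\]
By \eqref{eq:annihilator}, the right-hand side has expectation at most
\(\alpha/(4D_e)\leq\alpha^2/4\). Thus \(\beta\leq1/4\) for some choice of
the lists.
\end{proof}

\begin{theorem}[All orders at once]\label{thm:uniform}
If \(q\geq16(e-1)^2\), then for every \(t\geq1\),
\[
        R_t(C_{e,m})\leq(t+2)e+(K+2)\ell.
\]
\end{theorem}

\begin{proof}
The hypothesis is equivalent to \(\lambda\leq1/2\). The right-hand side
increases with \(t\), so it suffices to treat a space \(W\) of dimension
exactly \(t\). If \(t\leq K\), the bound follows from
Theorem~\ref{thm:polynomial} and \(k\leq\ell\).

Suppose that \(t>K\). Choose independent \(S_1,\ldots,S_K\in W\), and take
\(U\) from Proposition~\ref{prop:initial}. Apply Lemma~\ref{lem:half} with
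\(\mathcal B=\mathcal A+U\) to obtain a second core \(T'\), a sum of \(e+k\)
columns. The elements \(S\in W\) with \(S+T'\in\mathcal A+U\) span \(W\), so
\(t-K\) of them extend \(S_1,\ldots,S_K\) to a basis. Each of these is the
sum of \(T'\), an element of \(U\), and \(e\) further columns. The total
number of columns is at most
\[
        (K+1)(e+\ell)+(e+k)+(t-K)e\leq(t+2)e+(K+2)\ell.\qedhere
\]
\end{proof}

\section{Proof of the main theorem and outlook}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since \(ed=e^2(e-1)/2\), the upper bound in part~(1) is
Theorem~\ref{thm:exact}. The upper bound in part~(2) is
Theorem~\ref{thm:polynomial}. The lower bounds at \(t=2\) are
\eqref{eq:lower}.

In part~(3), the hypothesis \(q\geq(2e)^3\) gives \(\lambda\leq1/2\) and
\(\log_2(1/\lambda)\geq m/6\). Since \(D_e\leq e^e\), the definitions in
\eqref{eq:K-ell} give
\[
        K=O(\log e),\qquad\ell=O(1+e\log e/m).
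\]
Now apply Theorem~\ref{thm:uniform}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asymptotic}]
If \(q\geq e^c\) and \(e\) is large, then \eqref{eq:k} gives
\[
 k\leq1+\frac{2+e\log_2e}{(c-2)\log_2e-2}
 =\left(\frac1{c-2}+o(1)\right)e.
\]
This proves~(1). The upper bound in~(2) follows from
Theorem~\ref{thm:main}(3). The lower bound is the sphere-covering argument
of~\cite{EFS}: lists of \(r\) locators cover at most \(q^r2^{tr}\) of the
\(q^{et}\) ordered \(t\)-tuples of syndromes.
\end{proof}

The same argument shows that the exact formula needs more than full rank.

\begin{proposition}[A necessary field size]\label{prop:necessary}
If \(q>(2e-2)^2\) and \(R_2(C_{e,m})=3e-1\), then
\[
        q\geq\left(\frac{3e-1}{11}\right)^3.
\]
\end{proposition}

\begin{proof}
The claim is trivial for \(e\leq4\). For \(e\geq5\), put \(r=3e-1\), so that
\(11<r<q\). Every pair of syndromes lies in the span of some \(r\) columns.
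Hence
\[
        q^{2e}\leq\binom qr4^r\leq\left(\frac{11q}r\right)^r.
\]
It follows that \(q^{e-1}\geq(r/11)^r\geq(r/11)^{3(e-1)}\).
\end{proof}

The extension degree from which \(R_2(C_{e,m})=3e-1\) always holds thus lies
between \(3\log_2e-O(1)\) and \(4\log_2(e!)+O(\log e)\). The natural
remaining question is whether its true order is \(\log e\).
Theorem~\ref{thm:main}(2) comes within an arbitrarily small relative error
in that range, but its proof cannot give equality. It needs the sums of
\(e+k\) columns to fill most of the syndrome space, and the sums of \(e\)
columns have density only about \(1/e!\).

\appendix

\section{Ramification details for the splitting cover}
\label{sec:ramification}

This appendix proves Proposition~\ref{prop:genus}. The first lemma compares
a permutation group with its orbit count. The second handles the fact that
the completing polynomials are not monic.

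\begin{lemma}[Group order and orbits]\label{lem:orbits}
Let a finite group \(H\) act faithfully on a finite set \(\Omega\), with
\(\orb(H)\) orbits. Then
\[
        1-\frac1{|H|}\leq\frac{|\Omega|-\orb(H)}2.
\]
\end{lemma}

\begin{proof}
If \(|\Omega|-\orb(H)=0\), then \(H\) is trivial. If this difference is one,
then \(H\) is generated by a transposition, and both sides equal \(1/2\).
Otherwise the right-hand side is at least one.
\end{proof}

\begin{lemma}[Discriminants of nonmonic polynomials]\label{lem:disc}
Let \(v\) be a finite place of \(\overline F(s)\), and let
\(P\in\overline F[s][y]\) be separable of degree \(e\) in \(y\). The
discriminant of the \'etale algebra \(\overline F(s)[y]/(P)\) has exponent
at most \(v(\disc P)\) at \(v\).
\end{lemma}

\begin{proof}
Let \(\mathcal O\) be the valuation ring of \(v\), and view \(P\) as a
binary form of degree \(e\). Dividing by the content does not increase
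\(v(\disc P)\), so we may assume that the reduction of this form is nonzero.
The residue field is infinite. Hence a substitution in
\(\mathrm{GL}_2(\overline F)\) makes the leading coefficient a unit. This
substitution preserves both the algebra and \(v(\disc P)\). The ring
\(\mathcal O[y]/(P)\) is then an order whose discriminant is \(\disc P\) up
to a unit, and the discriminant of the maximal order divides it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:genus}]
The constant field of \(L\) is \(F\). We may therefore extend constants to
\(\overline F\) without changing the genus, the degree \(N\), or the Galois
group. This group acts faithfully on the disjoint union \(\Omega\) of the
root sets of \(P_1,\ldots,P_t\).

Fix a finite place \(v\) of \(\overline F(s)\). Let
\(H_0\supseteq H_1\supseteq\cdots\) be the ramification groups, in the lower
numbering, at a place above \(v\). There are \(N/|H_0|\) places above \(v\).
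By Hilbert's formula~\cite[Chapter~IV, Proposition~4]{Serre}, their total
contribution to the different is
\[
 \delta_v=\frac N{|H_0|}\sum_{i\geq0}(|H_i|-1)
 =N\sum_{i\geq0}\frac{|H_i|}{|H_0|}\left(1-\frac1{|H_i|}\right).
\]
The Artin conductor exponent of the permutation representation on
\(\Omega\) is
\[
        a_v=\sum_{i\geq0}\frac{|H_i|}{|H_0|}\bigl(|\Omega|-\orb(H_i)\bigr).
\]
It equals the discriminant exponent at \(v\) of the \'etale algebra
\(\prod_r\overline F(s)[y]/(P_r)\); see~\cite[Chapter~VI, \S\S2--3]{Serre}.
Lemmas~\ref{lem:orbits} and~\ref{lem:disc} now give
\[
        \delta_v\leq\frac N2a_v\leq\frac N2\sum_{r=1}^tv(\disc P_r).
\]
By Lemma~\ref{lem:infinity}, infinity is unramified and each \(\disc P_r\)
has degree \(2ed\). The different therefore has degree at most \(Nted\). The
Riemann--Hurwitz formula~\cite[Theorem~3.4.13]{Stichtenoth} yields
\(2g-2\leq-2N+Nted\).
\end{proof}

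\end{document}
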